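\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ann}{ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Henselian divisible valued modules]{A short proof of the
Ax--Kochen--Ershov principle for henselian divisible valued modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onay proved that the theory of a henselian divisible valued module over a skew
polynomial ring is determined by the theories of its torsion submodule and of
its value set. We give a short, self-contained proof of this theorem and of the
accompanying relative elimination of quantifiers. It consists of two counting
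arguments, whose outcomes are glued together by Hensel's axiom.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be an abelian group and $\Delta$ a chain with greatest element
$\infty$. A \emph{valuation} on $M$ is a surjection $v:M\to\Delta$ which takes
the value $\infty$ exactly at $0$ and satisfies
$v(x\pm y)\geq\min\{v(x),v(y)\}$.

When $M$ is also a module, its model theory depends on how the scalars move the
values. Valued vector spaces were studied by van den Dries \cite{Dries}, by
F.-V. and S.~Kuhlmann \cite{KK} and recently by Fehm and Touchard \cite{FT}.
Valued fields with an endomorphism were treated as modules by Rohwer
\cite{Rohwer}, by B\'elair and Point \cite{BP1,BP2} and by Onay
\cite{Onay,Onay2}. This note concerns the modules of \cite{Onay}, whose scalars
form the following ring.

\begin{definition}
Fix a field $K$ and a field endomorphism $\varphi$ of $K$, not necessarily
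onto. We write $R=K[t;\varphi]$ for the ring of polynomials
$\sum t^i\lambda_i$ $(\lambda_i\in K)$, multiplied by the rule
$\lambda t=t\varphi(\lambda)$.
\end{definition}

The guiding example is a valued field of characteristic $p>0$, with a trivially
valued subfield $K$ and with $t$ acting as the Frobenius map. The definitions of
valued and henselian modules are recalled in Section~\ref{sec:val}. They involve
a map $\tau$ on the value set and a submodule $M_{>\theta}$, which in the example
are multiplication by $p$ and the maximal ideal. The language $L$ has two sorts,
linked by a symbol for $v$:
\begin{enumerate}
\item the module, with the language $L_{Mod}(R)=\{0,+,-,(.r)_{r\in R}\}$;
\item the value set, with the language
$L_V=\{<,\tau,\infty,(R_n)_{n\in\mathbb N}\}$.
\end{enumerate}

The main theorem of \cite{Onay} (Theorem 1.3 there; all numbers refer to the
arXiv version) is the following Ax--Kochen--Ershov principle.

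\begin{theorem}[A-K,E $\equiv$]\label{thm:ake}
Let $(M,v)$ and $(N,w)$ be henselian divisible valued $R$-modules. If
$M_{tor}\equiv N_{tor}$ in $L_{Mod}(R)$ and $v(M)\equiv w(N)$ in $L_V$, then
$(M,v)\equiv(N,w)$ in $L$.
\end{theorem}

Our argument also gives the relative elimination of quantifiers and the principle
for elementary extensions of \cite[Theorem 3.41 and Corollary 3.42]{Onay}; see
Corollaries~\ref{cor:qe} and~\ref{cor:prec}.

Onay first classifies the complete theories of divisible modules, using the
elimination down to positive primitive formulas. He then decomposes a henselian
divisible module into four valuation independent summands. Finally he extends
embeddings in three stages: to a divisible closure, to elements of new value, and
to the remaining elements. We know of no other proof. The sequel \cite{Onay2}
deals with non-trivially valued scalars and rests on a theory of
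pseudo-convergence.

The proof below has a single extension step. It uses no decomposition, injective
hull, skew field of fractions or result from the model theory of modules.
Suppose that we want to reproduce in $N$ finitely many values $v(x.r_i-a_i)$,
and let $r=r_is_i$ be a common right multiple of the $r_i$. These values can be
recovered from the values $v(x.r-a_i.s_i)$ and the class of $x$ modulo
$M_{>\theta}$. Finding a counterpart of $x.r$ is a question about balls, in which
no scalars occur. Finding a counterpart of the class of $x$ is a question about
modules, in which no valuation occurs. Both are settled by counting, and Hensel's
axiom provides one element of $N$ which fits both answers.

This separation is our contribution; the ingredients are known, and are all proved
here. Section~\ref{sec:div} contains the count for modules, which is the argument
of \cite[Proposition 2.14]{Onay}. In Section~\ref{sec:val}, the first assertions
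of Lemmas~\ref{lem:values} and~\ref{lem:lift} come from
\cite[Lemmas 3.10 and 3.28]{Onay}. The count for balls, Lemma~\ref{lem:balls}, is
the usual one for valued vector spaces; compare the proofs of
\cite[Proposition 3.39]{Onay} and \cite[Theorem 3.5]{FT}. Common multiples are a
standard tool for linear systems over such rings, used for instance in
\cite[Section 5]{BP2}. From model theory we need only saturated extensions,
back-and-forth and compactness.

\section{Divisible $R$-modules}\label{sec:div}

We recall the arithmetic of $R$, which goes back to Ore \cite{Ore}. Degrees add
in products, so $R$ is a domain with group of units $K^\times$. For $r\neq0$,
long division writes any polynomial as $rs+r'$ with $\deg r'<\deg r$. Hence right
ideals are principal, and $rR$ is a maximal right ideal when $r$ is irreducible.
Moreover $R/rR$ is a finite-dimensional right $K$-vector space, while $R$ is not.
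So for non-zero $r_1,\dots,r_n$ the map $R\to\bigoplus_iR/r_iR$ has a non-zero
kernel: the $r_i$ have a common right multiple $r_1s_1=\dots=r_ns_n\neq0$.

Modules are right $R$-modules. A module $M$ is \emph{divisible} if $M.r=M$ for
all $r\neq0$. We put $\ann_M(r)=\{x\in M: x.r=0\}$; the torsion submodule
$M_{tor}$ is the union of these groups for $r\neq0$. For irreducible $q$, let
\[
\eta_M(q)=\min\{|\ann_M(q)|,\aleph_0\}.
\]
The function $\eta_M$ is determined by the theory of $M$, and also by that of
$M_{tor}$. We call a set \emph{small} if its cardinality is at most $|R|$. As $R$
is infinite, a small set generates a small submodule.

\begin{lemma}\label{lem:pure}
Let $P$ and $Q$ be modules with $\eta_P=\eta_Q$. Assume that $Q$ is divisible and
that, for irreducible $q$, the set $\ann_Q(q)$ is finite or not small. Let
$A\subseteq P$ be a small submodule, and let $x\in P$ satisfy $x.r\in A$ for some
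$r\neq0$. Then every embedding $f:A\to Q$ extends to an embedding of $A+x.R$.
\end{lemma}

\begin{proof}
We use induction on $\deg r$. We may assume $x\notin A$, so $\deg r>0$. If
$r=r'r''$ with both factors of positive degree, the induction hypothesis lets us
adjoin first $x.r'$ and then $x$. So let $r$ be irreducible.

By divisibility, the equation $Y.r=f(x.r)$ has $|\ann_Q(r)|$ solutions in $Q$.
Those in $f(A)$ are the images of the solutions in $A$ of $X.r=x.r$. They form a
small set. If $\ann_Q(r)$ is finite, there are fewer than
$|\ann_P(r)|=|\ann_Q(r)|$ of them, because the solution $x$ is not in $A$. In
either case some $y\in Q\setminus f(A)$ satisfies $y.r=f(x.r)$.

The right ideals $\{p: x.p\in A\}$ and $\{p: y.p\in f(A)\}$ are proper and
contain $rR$, so both equal $rR$. Since $f(x.p)=y.p$ for $p\in rR$, the map
$a+x.p\mapsto f(a)+y.p$ is a well-defined embedding.
\end{proof}

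\section{Valued modules}\label{sec:val}

\subsection{$\tau$-chains and valued modules}

A \emph{$\tau$-chain} is a chain $\Delta$ with greatest element $\infty$, together
with a strictly increasing map $\tau:\Delta\to\Delta$ fixing $\infty$, such that
\[
\delta<\gamma<\infty\ \text{ and }\ \tau(\gamma)\leq\gamma
\quad\Longrightarrow\quad\tau(\delta)<\delta .
\]
Thus $\tau$ has at most one fixed point other than $\infty$; it is called
$\theta$. Whether or not it exists, we write $\gamma<\theta$ for
$\tau(\gamma)<\gamma$, and $\gamma>\theta$ for ``$\tau(\gamma)>\gamma$ or
$\gamma=\infty$''. The conditions $\gamma<\theta$, $\gamma=\theta$ and
$\gamma>\theta$ are $L_V$-formulas. They cut $\Delta$ into three consecutive,
possibly empty, pieces, each of which is mapped into itself by $\tau$.

\begin{definition}
A \emph{valued module} is a module $M$ with a valuation $v$ onto a $\tau$-chain
such that $v(x.\lambda)=v(x)$ and $v(x.t)=\tau(v(x))$ for all $x\in M$ and
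$\lambda\in K^\times$.
\end{definition}

We write $M_{\geq\gamma}$, $M_{>\gamma}$ and $M_{>\theta}$ for the subgroups
defined by $v(x)\geq\gamma$, $v(x)>\gamma$ and $v(x)>\theta$. For
$\gamma\neq\infty$, the predicate $R_n(\gamma)$ says that
$|M_{\geq\gamma}/M_{>\gamma}|\geq n$. Its value at $\infty$ is fixed by convention
and plays no role.

\begin{lemma}\label{lem:values}
Let $M$ be a valued module, $z\in M$, and $s=\sum_{i=m}^dt^i\lambda_i$ with
$\lambda_m,\lambda_d\neq0$. Then
\[
v(z.s)=\tau^m(v(z))\ \text{ if } v(z)>\theta,\qquad
v(z.s)=\tau^d(v(z))\ \text{ if } v(z)<\theta,
\]
and $v(z.s)\geq\theta$ if $v(z)=\theta$. Consequently $M_{>\theta}$ is a
torsion-free submodule, and $v(z)$ is the unique $\gamma$ such that
\begin{equation}\label{eq:recover}
\begin{cases}
\tau^m(\gamma)=v(z.s)&\text{if } z\in M_{>\theta},\\
\tau^d(\gamma)=v(z.s)&\text{if } z\notin M_{>\theta}\text{ and }v(z.s)<\theta,\\
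\gamma=\theta&\text{if } z\notin M_{>\theta}\text{ and }v(z.s)\geq\theta.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We may assume $z\neq0$. If $\lambda_i\neq0$, then $z.t^i\lambda_i$ has value
$\tau^i(v(z))$. These values increase strictly with $i$ if $v(z)>\theta$, decrease
strictly if $v(z)<\theta$, and all equal $\theta$ otherwise. The ultrametric
inequality gives the first assertion. The rest follows, since $\tau$ is injective
and preserves each of the three pieces of the chain.
\end{proof}

We put $\overline M=M/M_{>\theta}$ and write $\bar x$ for the class of $x\in M$.

\subsection{Henselian divisible valued modules}

\begin{definition}
A valued module $M$ is \emph{henselian} if $M_{>\theta}.s=M_{>\theta}$ for every
separable $s$, that is, for every $s\in R$ with non-zero constant term.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $M$ be henselian and divisible, and let $r\neq0$. Then multiplication by $r$
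is a bijection of $M_{>\theta}$. Hence, if $u\in M$ and $\xi\in\overline M$
satisfy $\xi.r=\bar u$, there is a unique $y\in M$ with $\bar y=\xi$ and $y.r=u$.
In particular, reduction is a bijection $\ann_M(r)\to\ann_{\overline M}(r)$.
\end{lemma}

\begin{proof}
Each element of $M_{>\theta}$ has the form $x.t$ with $x\in M$, and
$\tau(v(x))>\theta$ forces $v(x)>\theta$. So $M_{>\theta}.t=M_{>\theta}$. As
$r=t^ms$ with $s$ separable, multiplication by $r$ maps $M_{>\theta}$ onto itself.
It is injective there by Lemma~\ref{lem:values}. Now choose $y_0$ in the class
$\xi$. There is exactly one $e\in M_{>\theta}$ with $e.r=u-y_0.r$, and $y=y_0+e$.
The last assertion is the case $u=0$.
\end{proof}

\subsection{The embedding theorem and A-K,E principles}

Let $(M,v)$ and $(N,w)$ be valued modules.

\begin{definition}
An \emph{admissible pair} $(f,\sigma)$ from $M$ to $N$ consists of a homomorphism
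$f:A\to N$ on a small submodule $A\subseteq M$, and a partial $L_V$-elementary map
$\sigma$ from $v(M)$ to $w(N)$ whose domain is small and contains $v(A)$, such
that
\[
w(f(a))=\sigma(v(a))\qquad\text{for all } a\in A.
\]
\end{definition}

Then $f$ is injective, and $(f^{-1},\sigma^{-1})$ is admissible from $N$ to $M$.
Also $a\in M_{>\theta}$ if and only if $f(a)\in N_{>\theta}$. So $f$ induces an
embedding $\bar f:\overline A\to\overline N$, where $\overline A$ is the image of
$A$ in $\overline M$.

\begin{lemma}\label{lem:balls}
Let $(f,\sigma)$ be admissible, $c\in M$ and $b_1,\dots,b_n\in A$. If $\sigma$ is
defined at each $\delta_i=v(c-b_i)$, then there is $u\in N$ with
$w(u-f(b_i))=\sigma(\delta_i)$ for all $i$.
\end{lemma}

\begin{proof}
Say $\delta=\delta_1$ is the largest of the $\delta_i$. Translating by $b_1$ and
$f(b_1)$, we may assume $b_1=0$, so that $v(c)=\delta$. If $\delta=\infty$, take
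$u=0$. Otherwise the $b_i$ with $\delta_i=\delta$ lie in $M_{\geq\delta}$. They
occupy some number $k$ of classes modulo $M_{>\delta}$, and $c$ lies in a further
class. So $R_{k+1}(\delta)$ holds, and hence so does $R_{k+1}(\sigma(\delta))$.
The corresponding $f(b_i)$ occupy $k$ classes of
$N_{\geq\sigma(\delta)}/N_{>\sigma(\delta)}$, so we can choose
$u\in N_{\geq\sigma(\delta)}$ outside these classes. This settles the indices with
$\delta_i=\delta$. If $\delta_i<\delta$, then $v(b_i)=\delta_i$. Thus
$w(f(b_i))=\sigma(\delta_i)<w(u)$, and again $w(u-f(b_i))=\sigma(\delta_i)$.
\end{proof}

\begin{proposition}\label{prop:extend}
Let $M$ and $N$ be henselian and divisible, with $\eta_M=\eta_N$, and let $N$ be
$|R|^+$-saturated. For any $x\in M$, every admissible pair $(f,\sigma)$ extends to
one whose domain contains $x$.
\end{proposition}

\begin{proof}
By saturation we first extend $\sigma$ to the small set $v(A+x.R)$. It suffices to
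find $y\in N$ such that
\begin{equation}\label{eq:type}
w(y.p-f(a))=\sigma(v(x.p-a))\qquad\text{for all } p\in R,\ a\in A.
\end{equation}
Indeed, since only $0$ has value $\infty$, the rule $x.p-a\mapsto y.p-f(a)$ then
defines a homomorphism, which extends $f$ and forms an admissible pair with
$\sigma$.

The conditions with $p=0$ hold already. By saturation, it is enough to satisfy
\eqref{eq:type} for finitely many pairs $(p,a)=(r_i,a_i)$ with $r_i\neq0$. Choose a
common multiple $r=r_is_i\neq0$, and put
\[
z_i=x.r_i-a_i,\qquad b_i=a_i.s_i,\qquad\text{so that}\quad z_i.s_i=x.r-b_i .
\]
Lemma~\ref{lem:balls}, applied to $c=x.r$, gives $u\in N$ with
$w(u-f(b_i))=\sigma(v(z_i.s_i))$ for all $i$. Therefore, for any $y\in N$ with
$y.r=u$, the elements $z_i'=y.r_i-f(a_i)$ satisfy
\begin{equation}\label{eq:top}
w(z_i'.s_i)=\sigma(v(z_i.s_i))\qquad\text{for all } i.
\end{equation}
We claim that such a $y$ can be chosen so that also
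\begin{equation}\label{eq:bottom}
z_i'\in N_{>\theta}\iff z_i\in M_{>\theta}\qquad\text{for all } i.
\end{equation}

If no $z_i.s_i$ lies in $M_{>\theta}$, take any $y$ with $y.r=u$. By
\eqref{eq:top}, no $z_i'.s_i$ lies in $N_{>\theta}$. As $M_{>\theta}$ and
$N_{>\theta}$ are submodules, both sides of \eqref{eq:bottom} are false.

Otherwise $z_j.s_j\in M_{>\theta}$ for some $j$. Then $\bar x.r=\bar b_j$ and, by
the choice of $u$, $\bar u=\bar f(\bar b_j)$. Lemma~\ref{lem:pure} applies to
$\overline M$ and the divisible module $\overline N$: by Lemma~\ref{lem:lift}
their annihilators have the same sizes as those of $M$ and $N$, and a definable
subset of $N$ is finite or not small. So $\bar f$ extends to an embedding
$g:\overline A+\bar x.R\to\overline N$, and $g(\bar x).r=\bar u$. By
Lemma~\ref{lem:lift} there is $y\in N$ with $\bar y=g(\bar x)$ and $y.r=u$. The
class of $z_i'$ is then $g(\bar z_i)$, and the injectivity of $g$ gives
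\eqref{eq:bottom}. This proves the claim.

By \eqref{eq:top} and \eqref{eq:bottom}, the same line of \eqref{eq:recover}
applies to $(z_i,s_i)$ and to $(z_i',s_i)$. That line is an $L_V$-formula, which
defines $v(z_i)$ from $v(z_i.s_i)$ and $w(z_i')$ from $w(z_i'.s_i)$. Since $\sigma$
is elementary, $w(z_i')=\sigma(v(z_i))$, as required.
\end{proof}

\begin{theorem}\label{thm:elementary}
If $M$ and $N$ are henselian and divisible and $\eta_M=\eta_N$, then every
admissible pair from $M$ to $N$ preserves all $L$-formulas.
\end{theorem}

\begin{proof}
The hypotheses and the admissibility of a pair persist in elementary extensions,
so we may assume that $M$ and $N$ are $|R|^+$-saturated. An atomic $L$-formula is
either an equation in the module, or an $L_V$-formula applied to value variables
and to values of module terms. Hence admissible pairs preserve atomic formulas and
their negations. An admissible pair can be extended to any element of $v(M)$ by
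saturation, and to any element of $M$ by Proposition~\ref{prop:extend}. The same
holds for its inverse. So the admissible pairs form a back-and-forth system, and
the theorem follows by induction on formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ake}]
From $M_{tor}\equiv N_{tor}$ we get $\eta_M=\eta_N$. Since $v(M)\equiv w(N)$, the
maps $0\mapsto0$ and $\infty\mapsto\infty$ form an admissible pair. By
Theorem~\ref{thm:elementary} it preserves all sentences.
\end{proof}

Call an $L$-formula \emph{special} if it has the form
\[
\psi\bigl(v(\ell_1(\mathbf x)),\dots,v(\ell_k(\mathbf x)),\boldsymbol\gamma\bigr),
\]
where $\psi$ is an $L_V$-formula, the $\ell_i$ are $L_{Mod}(R)$-terms, and
$\mathbf x$ and $\boldsymbol\gamma$ are tuples of module and value variables. Such
a formula has no quantifier over the module.

\begin{corollary}[Relative elimination of quantifiers]\label{cor:qe}
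Let $F$ be a henselian divisible valued module, and let $T$ be the theory of the
henselian divisible valued modules $M$ with $\eta_M=\eta_F$. Modulo $T$, every
$L$-formula is equivalent to a special formula. Moreover $T$ together with the
$L_V$-theory of $v(F)$ is complete.
\end{corollary}

\begin{proof}
Suppose that $(\mathbf a,\boldsymbol\alpha)$ in $M\models T$ and
$(\mathbf b,\boldsymbol\beta)$ in $N\models T$ satisfy the same special formulas.
Letting $\ell$ range over module terms, set
\[
f(\ell(\mathbf a))=\ell(\mathbf b),\qquad
\sigma(v(\ell(\mathbf a)))=w(\ell(\mathbf b)),\qquad
\sigma(\alpha_j)=\beta_j .
\]
The map $f$ is well defined because $\ell=\ell'$ is equivalent to the special
formula $v(\ell-\ell')=\infty$. The map $\sigma$ is well defined and elementary by
assumption. So $(f,\sigma)$ is admissible, and the two tuples have the same type by
Theorem~\ref{thm:elementary}.

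Now special formulas are closed under boolean combinations. By compactness, each
realization of a formula $\Phi$ in a model of $T$ therefore satisfies a special
formula which implies $\Phi$ modulo $T$. By compactness again, $\Phi$ is equivalent
to a finite disjunction of these. In particular every sentence is equivalent to an
$L_V$-sentence, which gives completeness.
\end{proof}

\begin{corollary}[A-K,E $\preceq$]\label{cor:prec}
Let $(M\subseteq N,v)$ be an extension of henselian divisible valued modules. If
$M_{tor}\preceq N_{tor}$ in $L_{Mod}(R)$ and $v(M)\preceq v(N)$ in $L_V$, then
$(M,v)\preceq(N,v)$ in $L$.
\end{corollary}

\begin{proof}
We have $\eta_M=\eta_N$, and the inclusion preserves special formulas. Apply
Corollary~\ref{cor:qe}.
\end{proof}

\end{document}
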